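# Absence of ballistic energy transport in uncompressed disordered granular chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spreading of a localized excitation in an uncompressed Hertzian chain of spheres with independent random radii. Simulations find almost ballistic transport in this regime, with the second moment of the energy growing as $m_2\sim t^{1.8}$. We prove that the transport is never ballistic. For every continuous distribution of radii on a bounded interval of positive values, however narrow, and for every amplitude, the energy that travels faster than any fixed positive speed decays exponentially in time, almost surely. In particular $m_2(t)/t^2\to0$. The result concerns the exact equations of motion, including the opening of gaps. Arbitrarily weak polydispersity therefore removes the ballistic transport carried by the solitary wave of the ordered chain.

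## I. Introduction

Disorder localizes linear waves in one dimension [1]. The fate of a localized excitation when nonlinearity is also present has been studied mostly by simulation, both in pinned lattices [2] and in chains that conserve momentum [3].

The uncompressed granular chain, or sonic vacuum, is an extreme case, since it has no linear waves to localize [4]. With identical beads it transports energy ballistically through solitary waves [5], whose tails decay doubly exponentially [6]. With disorder these waves are seen to attenuate and to turn into shock-like fronts [7,8]. Achilleos, Theocharis and Skokos [9] studied uniformly distributed radii. For both displacement and momentum excitations they found $m_2\sim t^{\beta}$ with $\beta\approx1.8$. Random two-species chains give $\beta\approx1.7$ [10], and superdiffusion has been measured [11]. Such finite-time data cannot exclude a small ballistic component, which would eventually force $\beta=2$.

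The closest analytical works do not settle this question. Long-wave approximations for random lattices hold on finite time scales [12]. The attenuation of solitary waves in random Fermi–Pasta–Ulam lattices has been derived by an expansion in the disorder strength [13]. For pinned anharmonic chains, Ref. [14] bounds the peak of the packet from below for all times, and notes that bounds on the second moment are probably beyond current methods.

In the present work we prove that the uncompressed chain of Ref. [9] has zero asymptotic speed at every disorder strength. We first show that ballistic transport would produce pulses that cross the random chain without loss. We then show that such pulses cannot exist. A bead far ahead reflects part of the precursor, and this reflection must reach the tail and remain there. The principle that randomness excludes reflectionless propagation comes from Kotani theory for linear operators [15]. The use of compactness, weighted energies and a rigidity step follows Martel and Merle [16].

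Section II states the result, and Sec. III constructs the lossless pulses. Section IV treats their precursor and tail, and Sec. V the core, where gaps open. Section VI completes the proof, and Sec. VII concludes.

## II. Disordered granular chain

We take the model of Ref. [9] on the infinite line, with zero precompression:

$$m_n\ddot u_n=f_n-f_{n+1},\qquad f_n=A_n[r_n]_+^{p},\qquad r_n=u_{n-1}-u_n,\qquad p=\tfrac32. \tag{1}$$

In suitable units $m_n=R_n^3$ and $A_n=[R_{n-1}R_n/(R_{n-1}+R_n)]^{1/2}$. Contact $n$ is *closed* if $r_n>0$ and *open* otherwise. With $v_n=\dot u_n$, the energy of bead $n$ is $E_n=\frac12m_nv_n^2+\frac15(f_nr_n+f_{n+1}r_{n+1})$. It satisfies

$$\dot E_n=\mathcal J_n-\mathcal J_{n+1},\qquad |\mathcal J_n|=\tfrac12f_n|v_{n-1}+v_n|\le C(E_{n-1}+E_n)^{11/10}. \tag{2}$$

The total energy is $E=\sum E_n$, and $m_2=\sum n^2E_n/E$.

**Theorem.** *Let the radii be independent, with a common density supported in $[R_-,R_+]\subset(0,\infty)$. Fix initial displacements and velocities that decay faster than every exponential and have $E>0$. Then, almost surely,*

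$$\lim_{t\to\infty}\frac1t\log\sum_ne^{|n|}E_n(t)=0. \tag{3}$$

*Hence $\sum_{|n|\ge Vt}E_n(t)\le e^{-Vt+o(t)}$ for every $V>0$, and $m_2(t)/t^2\to0$ almost surely and in disorder average.*

This covers both excitations of Ref. [9], with radii uniform on $[R,\alpha R]$, for every $\alpha>1$. It also covers a solitary wave taken as the initial state. The averaged statement follows from (3) by bounded convergence, because (2) gives $\sum e^{|n|}E_n\le Ce^{Ct}$.

Throughout, $c$ and $C$ are positive constants, $X\asymp Y$ means $cY\le X\le CY$, and $\|\cdot\|$ is the supremum over sites. At bounded energy the forces are Lipschitz. We fix a Gronwall rate $C_0$ valid for (1) and for its integrated form below.

## III. Lossless pulses

A *pulse* is a solution defined for all $t\in\mathbb R$, with finite nonzero energy and $u_n(-\infty)=0$. It is *lossless* if all beads have the same final displacement and, for some $\lambda>0$ and each $n$, $\sum_{j\le n}E_j(t)=O(e^{-\lambda t})$ as $t\to+\infty$. Put $\Phi=\sum e^nE_n$.

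**Proposition 1.** *If the theorem fails, there are fixed radii $(R_n)_{n<k_0}$ and a continuous family of pulses of bounded energy, indexed by $R=(R_k)_{k\ge k_0}\in\Omega=[R_-,R_+]^{\mathbb N}$, such that:*

1. *for $t\le0$ and some $\tau>0$, $\Phi\le e^{1+t/\tau}$, and $|u_n|\le Ce^{-n/4+(C_0+1)t}$ when $n\ge k_0-1$;*
2. *for $t\le0$, $\|(u,v)(t;R')-(u,v)(t;R)\|\le Ce^{(C_0+1)t}\sup_ke^{-k/4}|R_k'-R_k|$;*
3. *the pulse is lossless with positive probability.*

*Proof.* By reflection we may assume that, for some $\tau$, $\limsup t^{-1}\log\Phi>2/\tau$ with positive probability.

*Records.* Call any choice of the radii at sites $n\ge j+k_0$ a continuation at $j$. Let $t_j$ be the first time at which $\Phi\ge e^j$ for some continuation. It is nondecreasing in $j$, tends to infinity, and depends only on $(R_n)_{n<j+k_0}$.

Call $j$ a record if $\tau j-t_j\ge\tau i-t_i$ for all $i\le j$. On our event, $t_N\le\tau N/2$ for infinitely many $N$. Since $\tau j-t_j$ gains at most $\tau$ per step, at least $N/2$ indices in $[1,N]$ are then records. This is Pliss's argument [17].

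Move the origin to $(j,t_j)$ for a record $j$. The record property gives $\Phi(t)\le e^{1+t/\tau}$ on $(-t_j,0]$ for every continuation. Also $t_j\le\tau j+C$, so the rapidly decaying initial data do not affect the following bounds. Integrating the velocities gives $|u_n|\le Ce^{(t/\tau-n)/2}$. By (1), a bound $Ce^{\lambda t}$ on the displacements at sites $\ge n$ improves to $Ce^{p\lambda t}$ at sites $\ge n+1$. Choose $k_0$ so that the rate at $k_0-1$ exceeds $2(C_0+1)$. A geometric mean gives property 1, and Gronwall's inequality gives property 2.

For some continuation $\Phi(0)\ge1$, whereas $\Phi(-2\tau)\le1/e$. Since $|\dot\Phi|\le C\sum e^nE_n^{11/10}$, that continuation has $E_n(t)\ge c$ for some $|n|\le C$ and $t\in[-2\tau,0]$.

*A stationary limit.* The trajectories $(R_n,v_n,f_n)_n$, extended as constants before the initial time, are uniformly bounded and Lipschitz. They therefore lie in a compact space for local uniform convergence. For a record $j$, let $U_j$ map each continuation to its shifted trajectory. By property 2 these maps also lie in a compact set. For other indices put $U_j=\dagger$.

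The actual continuation at $j$ is independent of $(R_n)_{n<j+k_0}$. Apply the strong law for bounded martingale differences to test functions of $U_j$ and of finitely many subsequent radii. Almost surely, in every limit of the empirical distributions, the continuation has the product law and is independent of $U$.

Fix such a realization in our event. Along the above values of $N$, take the empirical distribution over $j\le N$ of the shifted trajectory, the times $(t_{j+i}-t_j)_i$ and the maps $(U_{j+i})_i$. It is tight because $t_N\le\tau N/2$. Any limit is stationary under moving the origin to $(1,t_1)$, has $\mathbb Et_1\le\tau/2$, and gives probability at least $1/2$ to $U_0\ne\dagger$. On this event $U_0$ is a family of solutions with properties 1 and 2. One of them has nonzero energy. Hence all do, by Gronwall's inequality from $t=-\infty$.

*No loss.* Work on $U_0\neq\dagger$. By the ergodic theorem $t_i/i\to\bar\tau<\infty$. For each $\epsilon>0$ there is also, almost surely, an $L$ such that $\sum_{n<i-L}E_n(t_i)<\epsilon$ for a set of $i$ of positive density. The bound $\Phi\le Ce^{Ct}$ then shows that $\bar\tau>0$. Every large $t$ is within $o(t)$ of one of these times, and by (2) energy moves at bounded speed. Thus $\sum_{n\le Vt}E_n(t)\to0$ for $V=1/(2\bar\tau)$.

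Let $\chi(x)=1/(1+e^x)$ and $H(t)=\sum\chi(n-Vt/2)E_n$. For large $t$, Eq. (2) gives

$$\dot H\ge\sum_n|\chi'(n-Vt/2)|\,E_n\big(V/2-CE_n^{1/10}\big)\ge-Ce^{-Vt/2}.$$

Since $H(\infty)=0$, we get $H\le Ce^{-Vt/2}$.

The final displacements $\int_{\mathbb R}v_n\,dt$ therefore exist on the invariant event that some $U_i\ne\dagger$. They form a stationary sequence, which is nondecreasing because the final forces vanish. Such a sequence is constant. Fubini's theorem now yields one map $U_0$ with property 3. ∎

From now on we fix this family and derive a contradiction.

## IV. Precursor and tail

### A. Integrated forces

Let $W_n(t)=\int_{-\infty}^t(t-s)f_n(s)\,ds$. Then $\ddot W=f$, $m_nu_n=W_n-W_{n+1}$ and $r=LW$, with the symmetric operator

$$(LW)_n=\frac{W_{n-1}-W_n}{m_{n-1}}-\frac{W_n-W_{n+1}}{m_n}.$$

Write $\partial_k=\partial/\partial R_k$ and $K_n=pA_n[r_n]_+^{1/2}$. The force law is $C^{1,1/2}$, and Proposition 1 lets us use Gronwall's inequality from $-\infty$. So $W$ is differentiable in any finite set of radii, with remainder $O(|h|^{3/2})$ for an increment $h$, up to any fixed time. The derivative $w^{(k)}=\partial_kW$ solves

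$$\ddot w=KLw+S, \tag{4}$$

$$S_k=f_k\,\partial_k\log A_k+K_ku_k\,\partial_k\log m_k,\qquad S_{k+1}=f_{k+1}\,\partial_k\log A_{k+1}-K_{k+1}u_k\,\partial_k\log m_k,$$

with $S_j=0$ at all other sites.

For a lossless pulse, $\tilde W_n(t)=\int_t^\infty(s-t)f_n\,ds$ also satisfies $r=L\tilde W$. Restrict to a set $\Omega_1$ of positive probability on which the decay constants are uniform. The rate improvement of Sec. III, run backward, gives $K_j\le Ce^{-(C_0+2)t}$ for $t\geq 0$ and all sufficiently negative $j$.

Take $R,R'\in\Omega_1$. To the left of $k_0$, the differences $W'-W$ and $\tilde W'-\tilde W$ have the same image under $L$, and both vanish as $j\to-\infty$. They are therefore equal there. So for sufficiently negative $j$, the difference $w=W'-W$ satisfies

$$w_j(t)=\int_t^\infty(s-t)\bar K_j(Lw)_j\,ds,\qquad 0\le\bar K_j\le K_j+K_j', \tag{5}$$

where $\bar K_j$ is the secant slope of the force. Almost every point of $\Omega_1$ is an accumulation point of $\Omega_1$ along each coordinate line. Discard the other points. Dominated convergence then shows that each $w^{(k)}$ satisfies (5) with $\bar K=K$.

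### B. Doubly exponential decay

**Lemma 2.** *There is a positive function $\sigma$, with $\sigma(-\infty)=\infty$, such that for each $T$, all large $n$ and $|t|\le T$,*

$$W_n\asymp p^{4n}e^{-p^n\sigma(t)},\qquad r_{n+1}\asymp W_n,\qquad \dot r_n\asymp p^nr_n. \tag{6}$$

*For all $t\le T$, $r_n$ is positive and increasing, and $W_n\le e^{-cp^n(1+T-t)}$. The function $\sigma$ is decreasing and locally bi-Lipschitz, and has one-sided derivatives. The constants are uniform on $\Omega$.*

*For a lossless pulse the mirror statements hold for $\tilde W_{-n}$, with an increasing function $\tilde\sigma$ and constants depending on the pulse.*

*Proof.* Let $Z_n=\sup_{j\ge n}W_j$, which is nondecreasing in $t$. Then $Z_{n+1}\le C\int_{-\infty}^t(t-s)Z_n^p\,ds$. For large $n$ we have $Z_n\le\delta e^{\lambda(t-T)}$ on $t\le T$, with $\delta$ small. Iteration gives $Z_n\le e^{-cp^n(1+T-t)}$, and $Z_{n+1}\le\epsilon_nZ_n$ with $\epsilon_n=e^{-cp^n}$. Hence $Z_n=W_n$ and $r_{n+1}=(1+O(\epsilon_n))W_n/m_n$.

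If $Z_n(t)=0$, then up to time $t$ we have $r_n=W_{n-1}/m_{n-1}$ and $f_n=0$, so $Z_{n-1}(t)=0$. The whole chain would then be at rest. Thus $W_n>0$. It also follows that $f_{n+1}\le C\epsilon_{n-1}f_n$. Therefore $r_{n+1},\dot r_{n+1},\ddot r_{n+1}$ equal $W_n/m_n,\dot W_n/m_n,\ddot W_n/m_n$ up to factors $1+O(\epsilon_{n-1})$.

Consider the inequality $g\ddot g\ge(1-\delta)\dot g^2$, which says that $g^\delta$ is convex. Taking the $p$th power replaces $\delta$ by $\delta/p$. Integration from $-\infty$ preserves the inequality, by Cauchy–Schwarz. Starting from $\delta=1$, we find that $W_n$ satisfies it with $\delta_{n+1}\le(\delta_n+C\epsilon_{n-1})/p$, so $\delta_n\le Cp^{-n}$. Thus $e^{-C\sigma_n}$ is convex, where $\sigma_n=-p^{-n}\log W_n\ge c(1+T-t)$.

The bound $W_{n+1}(t)\ge cn^{-4}W_n(t-n^{-2})^p$ shows that $\sigma_n$ is locally bounded above. Convexity then gives $-\dot\sigma_n\asymp1$ on compact subsets of $t<T$. Consequently $W_{n+1}\asymp p^{-2n}W_n^p$, and iterating this relation gives (6), after enlarging $T$. Uniformity follows from the compactness of $\Omega$. The same proof applies to $\tilde W$. ∎

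The first steps also show that all contacts $j\ge0$ are closed before some time $s_0<0$. For a lossless pulse, all contacts $j\le0$ are closed after some $t_0>0$. We write

$$x_n(t)=e^{-p^n\sigma(t)/3},\qquad\text{so that}\qquad W_n/W_{n-1}\asymp x_n,\quad K_n\asymp p^{2n}x_n .$$

### C. Propagation through weak contacts

**Lemma 3.** *Let $\ddot w=KLw$ on an interval of sites, with zero boundary values, during $[s,t]$. Put $\varepsilon_j=(t-s)^2\sup K_j$ and assume $\sum\varepsilon_j$ is small. Suppose that the data at time $s$ vanish for $j<i$, and that $0\le w_i(t')\le2w_i(t'')$ whenever $t'\le t''$. Then*

$$(Lw)_j=(1+O(\varepsilon_j))\,w_{j+1}/m_j\ge0\qquad(j<i). \tag{7}$$

*The same holds with space or time reversed.*

*Proof.* The sites $\le j$ are driven only by $K_jw_{j+1}/m_j$. If $w_{j+1}$ has the stated monotonicity, Gronwall's inequality bounds $w$ on those sites by $C\varepsilon_jw_{j+1}$. This gives (7) and makes $w_j$ nondecreasing, so we can proceed to $j-1$. ∎

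The hypothesis holds for a unit displacement or a unit velocity at site $i$. In particular, the Green's function is nonnegative and is obtained by repeated double integration.

### D. Reflected signals

Fix $T$. Choose $a\ge2$ and $b\le-2$ so that Lemmas 2 and 3 apply on $[-T,T]$ to the sites $j\ge a$ and $j\le b$, and (5) holds for $j\le b$. The sites between them form the *core*. For large $N$ put $\Lambda=p^N$, and define three functions.

* **Signal.** Let $y$ solve (4) for $k=N$ on $j>a$, with $y_a=0$ and zero data at $-T$. Set $g_N=K_ay_{a+1}/m_a$.
* **Detector.** Let $z$ solve (4) on $j<b$, with source $K_{-N}$ at site $-N$, $z_b=0$ and zero data at $T$. Set $d_N=K_bz_{b-1}/m_{b-1}$.
* **Transmission kernel.** Let $w^s$ solve $\ddot w=KLw$ on the whole chain, starting from a unit velocity at site $a$ at time $s$. Set $G(t,s)=(Lw^s)_b(t)$ for $t\ge s$.

The pairing $\langle z,L\dot w\rangle-\langle\dot z,Lw\rangle$ of two homogeneous solutions is conserved. Hence $G(t,s)=(Lz^t)_a(s)$, where $z^t$ is the backward solution with velocity $-1$ at site $b$ at time $t$. In particular $G$ is Lipschitz in both variables.

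By (5), $\int_{\mathbb R}K_{-N}(Lw^{(N)})_{-N}\,dt=0$. On $[-T,T]$, the function $w^{(N)}$ is the sum of $y$, of $\int w^sg_N(s)\,ds$, and of the evolution of its data at $-T$. Those data are at most $e^{-\Lambda(\sigma(-T)-o(1))}$, by Gronwall's inequality. Pairing with $z$ gives $\int K_{-N}(Lw^s)_{-N}\,dt=\int d_NG\,dt$. Estimating the times $|t|>T$ by Lemma 2, we obtain the *no-loss condition*

$$\Big|\iint_{-T\le s\le t\le T} d_N(t)G(t,s)g_N(s)\,ds\,dt\Big|\le e^{-\Lambda(\sigma(-T)-o(1))}+e^{-\Lambda(\tilde\sigma(T)/3-o(1))}. \tag{8}$$

Gaps can give the dominant contributions to (8) different signs, so they might cancel. We will exclude cancellation by varying a second radius $R_k$. In the next lemma, two-sided estimates hold on compact subsets of $(-T,T)$, and upper bounds hold on $[-T,T]$.

**Lemma 4.** *Let $N\to\infty$ with $N-k\ge2$ fixed. Then:*

*(a) $g_N=e^{-\Lambda(\frac53\sigma+o(1))}$ and $d_N=e^{-\Lambda(\tilde\sigma+o(1))}$.*

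*Assume also that $R_k\le\frac52R_{k-1}$.*

*(b) $\partial_kg_N=\kappa g_N+g_{kN}$, where $\kappa=O(1)$ is independent of time and $g_{kN}=x_ke^{-\Lambda(\frac53\sigma+o(1))}>0$.*

*(c) Fix $s$, and put $\lambda_s=-\sigma'(s-)$ and $\rho=\rho_{kN}=(5+p^{k-N})/3$. If $\psi(\xi)\sim\xi^\gamma$ as $\xi\downarrow0$, with $\gamma\ge0$, then for small $\epsilon$*

$$g_{kN}(s)=x_k(s)g_N(s)\Big(\frac{3\rho}{5}\Big)^{-2N}e^{o(N)},\qquad \int_0^\epsilon\psi(\xi)g_{kN}(s-\xi)\,d\xi\sim\frac{\Gamma(\gamma+1)\,g_{kN}(s)}{(\rho\lambda_s\Lambda)^{\gamma+1}}. \tag{9}$$

*Proof.* Integrating $e^{-c\Lambda\sigma}$ multiplies it by a factor $\asymp\Lambda^{-1}$, and times earlier by a fixed amount contribute exponentially less. We use this repeatedly. By Lemma 3, $y_N\asymp W_N$, and $y_j\asymp x_jy_{j+1}$ when $N-j>0$ is bounded.

*Variation of the precursor.* Write $x=x_k$. Gronwall's inequality gives $\|w^{(k)}\|\le x^{3-o(1)}$. Iterating (4) to the right gives $|w_j^{(k)}|\le W_je^{o(p^j)}$ for $j\ge k$. Since $r_{k-1}=x^{4/3+o(1)}$,

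$$|\partial_k\log r_j|\le x^{5/3-o(1)}\quad(a\le j<k),\qquad |\partial_k\log r_j|\le e^{o(p^j)}\quad(j\ge k). \tag{10}$$

The first bound also holds for $\partial_k\log W_{k-1}$. Now

$$m_{k-1}r_k=W_{k-1}-(1+m_{k-1}/m_k)W_k+(m_{k-1}/m_k)W_{k+1}.$$

Differentiating gives first $\partial_k\log r_k=O(x^{1-o(1)})$, and thus $\partial_k\log W_k=\partial_k\log A_k+o(1)$. Put $\omega=A_k(m_{k-1}^{-1}+m_k^{-1})$ and $\zeta=R_k/R_{k-1}$. Then

$$\partial_k\log\omega=\frac{\zeta^2-\zeta-5}{2R_k(1+\zeta^3)}\le-c .$$

Substituting back yields $\partial_k\log r_k\asymp x$, with a positive sign.

For $k<j\le N$, the ratio $m_{j-1}r_j/W_{j-1}$ differs from $1$ by $O(x^{3/2-o(1)})$, and its derivative is equally small. Moreover, $\partial_k\log W_j$ is a weighted time average of $\partial_k\log f_j$. By induction, $\partial_k\log r_j$ is a bounded constant plus a positive function $\asymp x$.

*Variation of the signal.* Let $\kappa_N$ be the constant part of $\partial_k\log f_N$. For $k\le j<N$, let $\kappa_j-\kappa_{j+1}$ be the constant part of $\partial_k\log(K_j/m_j)$. Extend $\kappa_j$ as a constant on either side of $[k,N]$. Differentiating (4) shows that $Y_j=\partial_ky_j-\kappa_jy_j$ solves the same half-line problem, with the following sources.

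* At $k\le j<N$ there is a positive source $\asymp xK_jy_{j+1}$, and at $N$ a positive source $\asymp xf_N$.
* At $k$ the diagonal term adds $-y_k\,\partial_k(p\omega r_k^{1/2})$, which is also positive and $\asymp xK_ky_{k+1}$.
* Every other source at $j\le N$ is at most $x^{3/2-o(1)}$ times $K_jy_{j+1}$, or times $f_N$ if $j=N$. This follows from (10) and $y_j\asymp x_jy_{j+1}$. The sources beyond $N$ contribute still less.

By Lemma 3 the last group is exponentially negligible. So for each fixed $q\geq N-k$,

$$y_{N-q}\asymp\Lambda^4e^{-(\frac53-\frac23p^{-q})\Lambda\sigma},\qquad Y_{N-q}\asymp x\,y_{N-q}.$$

Take $\kappa=\kappa_k$. Then $g_{kN}=K_aY_{a+1}/m_a$ up to a negligible term.

*Propagation to the core.* With $n=N-q-1-a$, Lemma 3 gives

$$y_{a+1}(s)=\int_0^{s+T}\big(1+O(\vartheta^2)\big)\frac{\vartheta^{2n-1}}{(2n-1)!}\,\Pi(s,s-\vartheta)\,y_{N-q}(s-\vartheta)\,d\vartheta. \tag{11}$$

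The first factor stays between $\frac12$ and $2$. Here $\Pi(s,s')$ is the average of $\prod_{a<j<N-q}K_j(s'+\theta_j(s-s'))/m_j$ over a fixed probability law on $\theta\in[0,1]^n$. By (6), $\log\Pi$ is nondecreasing and $Cp^{-q}\Lambda$-Lipschitz in each variable, and $\log\Pi(s,s)=-\frac23p^{-q}\Lambda\sigma+O(N^2)$. The same formula holds for $Y$, up to negligible terms. This proves (b) and the first half of (a). For $d_N$ the source has exponent $\frac13$ and propagation adds $\frac23$.

For (c), write the integrand for $Y$ at small $\vartheta$. Up to factors depending only on $q$, it is

$$\Pi(s,s)\,Y_{N-q}(s)\,\frac{\vartheta^{2n-1}}{(2n-1)!}\,e^{-(\rho\lambda_s+O(p^{-q}))\Lambda\vartheta}.$$

For $y$ the same holds with $5/3$ in place of $\rho$. Integrating and then letting $q\to\infty$ gives the first formula of (9).

The integrand concentrates on $\Lambda\vartheta/2N=1/(\rho\lambda_s)+O(p^{-q/2})$. Replace $s$ by $s-\xi/\Lambda$, keeping the emission time $s-\vartheta$ fixed. This multiplies the integrand by $(1-\xi/\Lambda\vartheta)_+^{2n-1}e^{O(p^{-q}\xi)+o(1)}$. Hence $g_{kN}(s-\xi/\Lambda)/g_{kN}(s)\to e^{-\rho\lambda_s\xi}$. Shifting both times in (11) bounds this ratio by $Ce^{-c\xi}$. Dominated convergence gives the second formula. ∎

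## V. The core

### A. Opening and closing of gaps

An *event* is a time in the boundary of some set $\{t:r_j(t)>0\}$.

**Lemma 5.** *(a) On each side of any time, at small distance $\xi$ from it, each core contact is either open or has $r_j\sim C_j\xi^{\gamma_j}$. Put $\gamma_j=\infty$ for open contacts. Each finite exponent is $0$, $1$ or $2+p\min(\gamma_{j-1},\gamma_{j+1})$, and $r_j$ is monotone if $0<\gamma_j<\infty$.*

*(b) Suppose two pulses have the same core radii and the same exponents, with time measured from their respective events. On a maximal run of closed contacts, suppose $|\Delta r_j|\le\delta$ for $b\le j\le a$, and $|\Delta\dot r_j|\le\delta$ where $\gamma_j=1$. Then $|\Delta K_j|\le C\delta$ at the core contacts of that run.*

*Proof.* We have

$$\ddot r_j=f_{j-1}/m_{j-1}+f_{j+1}/m_j-(m_{j-1}^{-1}+m_j^{-1})f_j .$$

Claim (a) is clear unless $r_j=\dot r_j=0$. Such contacts form finite blocks, bounded by contacts with exponents $0$, $1$ or $\infty$. If both bounding contacts are open, $r$ vanishes on the block by uniqueness. Otherwise, propagate the exponents inward from both ends by $\gamma\mapsto2+p\gamma$, and take the minimum. The bound $|r_j|\le C\xi^{\min(\gamma_j,g)}$ holds for $g=0$ and improves from $g$ to $2+pg$, so $r_j=O(\xi^{\gamma_j})$. Now treat the contacts in order of increasing $\gamma_j$. Each $\ddot r_j$ is dominated by a positive neighboring force, which proves (a).

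In (b), the contacts with $\gamma_j\geq 2$ have zero initial differences and satisfy $|\Delta\ddot r_j|\le C\sum_{|i-j|\le1}\xi^{\gamma_i/2}|\Delta r_i|$, the sum running over closed contacts. So $|\Delta r_j|\le C\delta\xi^{\min(\gamma_j,g)}$ improves from $g$ to $g+2$. It follows that $|\Delta r_j|\le C\delta r_j$. ∎

Thus $[-T,T]$ contains finitely many events. They divide it into intervals $I_i=(T_i,T_{i+1})$. Each event involves a contact with exponent $1$ or $2$, and each $K_j$ has bounded variation.

On $I_i$, the *rear cluster* consists of all sites up to and including the leftmost open contact, or of all sites if none is open. The *front cluster* is defined symmetrically. We will use the following property and its mirror image.

**(U)** Suppose $\ddot w=KLw$, the initial data vanish on $j\le b$, and $(Lw)_b=0$ during a time interval. Then $w$ vanishes on the rear cluster during that interval.

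Indeed, $w_b=0$, and so $w_j=0$ for $j\le b$. If the cluster had a leftmost site with nonzero data at some interior time, Lemma 3 would give $(Lw)_b\ne0$ immediately afterward.

### B. Transmission through the core

The sets $I_i\times I_{i'}$ divide the region $s<t$ into rectangles and, on the diagonal, triangles. Call such a cell *active* if $G\not\equiv0$ on it. A triangle is active exactly when all contacts are closed. By Lemma 3, $G\ge0$ whenever $t-s$ is small, with strict inequality inside active triangles.

Let $\Sigma$ be the closure of the union of the active cells, and put

$$\phi=\min_{(t,s)\in\Sigma}\big[\tfrac53\sigma(s)+\tilde\sigma(t)\big]. \tag{12}$$

**Lemma 6.** *For all large $T$, $\Sigma$ is nonempty and $\phi\le\phi_0:=\frac53\sigma(s_0-1)+\tilde\sigma(t_0+1)$.*

*Proof.* Otherwise $G=0$ for $s_0-1\le s\le t\le t_0+1$. By the mirror image of (U), $z^t$ then has zero data on $j\ge-1$ at time $s_0$, for every $t\in[s_0,t_0+1]$.

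Let $w$ be a homogeneous solution with square-summable data on $j\ge0$ at time $s_0$. Its pairing with each $z^t$ vanishes, so $(Lw)_b=0$ on $[s_0,t_0+1]$. By (U), its data at $t_0$ vanish on $j\le1$. The evolution from $s_0$ to $t_0$ therefore maps the data on $j\ge0$ injectively into a proper subspace of themselves.

But $K_j\to0$ uniformly as $|j|\to\infty$. So this map is a compact perturbation of the invertible free evolution $\ddot w=0$. This contradicts the Fredholm alternative. ∎

We now choose a rational $T$ such that $\pm T$ are not events and

$$\sigma(-T),\ \tilde\sigma(T)\ge4(\phi_0+1). \tag{13}$$

The minimizers in (12) then lie inside the time window, and the right side of (8) is at most $e^{-\Lambda(\phi+1)}$ for large $N$.

Call an active rectangle $I_i\times I_{i'}$ *extreme* if every other cell $I_j\times I_{j'}$ with $j\le i$ and $j'\ge i'$ is inactive. Its *corner* is $(t_c,s_c)=(T_i,T_{i'+1})$. Since $\sigma$ and $\tilde\sigma$ are strictly monotone, each minimizer is either such a corner or a diagonal point in the closure of an active triangle.

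**Lemma 7.** *On an extreme rectangle,*

$$G(t,s)=\sum_{\mu,\nu}M_{\mu\nu}\varphi_\mu(t)\psi_\nu(s),\qquad M\ne0, \tag{14}$$

*with finitely many terms. Here $\varphi_\mu=(Lw)_b$ for a unit displacement or velocity at time $t_c$ at a core site of the rear cluster. The $\psi_\nu$ are the mirror functions, solved backward from $s_c$. Within each family the functions are asymptotic to distinct powers of $t-t_c$, respectively $s_c-s$.*

*Proof.* The triangles over $I_i$ and $I_{i'}$ are inactive, so both clusters end inside the core. For $s\in I_{i'}$ we have $G(t,s)=0$ up to $t_c$, so $w^s$ has zero data on $j\le b$ at $t_c$. The rear cluster evolves autonomously on $I_i$. Hence $G(\cdot,s)$ lies in the span of the $\varphi_\mu$. In the same way $G(t,\cdot)$ lies in the span of the $\psi_\nu$.

By Lemmas 3 and 5, a displacement at site $n$ gives the power $\sum_{b<j<n}(2+\gamma_j/2)$, and a velocity gives one more. These powers are distinct, so each family is linearly independent, and (14) follows. ∎

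## VI. Nonexistence of lossless families

### A. Choice of two chains

Assign to each $R\in\Omega_1$ a *type*. It records $T,a,b$, the exponents at all events, and the active cells. It also records an integer that bounds the inverse spacing of the events, the matrices $M$, and all constants in the preceding estimates. There are countably many types, so one class $\Omega_*$ has positive probability.

Given integers $J,Q,l$ and a large $N_0$, the *box* around $R^0$ is obtained by changing the $J$ radii with $N_0-l-J<k\le N_0-l$ by at most

$$\eta=\exp(-Qp^{N_0-l}).$$

The radii have a density, so a uniformly random change of this kind alters their law by $o(1)$ in total variation. Also, every measurable function of $R$ can be approximated in probability by functions of finitely many radii. So the change alters any such function by $o(1)$ in probability.

By a diagonal argument we can therefore fix $R^0\in\Omega_*$ and a sequence $N_0\to\infty$ with the following property. For all $J,Q,l$, eventually at least half of the box is *good*. This means that it lies in $\Omega_*$, and that its functions $\sigma,\tilde\sigma$ and its event times are within $o(1)$ of those of $R^0$. By independence we may also arrange that $R^0_k\le2R^0_{k-1}$ on longer and longer blocks ending at $N_0$.

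From here on $\sigma,\tilde\sigma,x_k,\phi$ refer to $R^0$. The index $k$ runs over the varied sites, and $N_0<N\le N_0+J^2$. The proof of Lemma 4 gave $|\partial_k\log r_j|\le C$ for $a\le j\le N$. These overlaps thus change only by factors $1+O(\eta)$ across the box. So the estimates of $g_N$ and $g_{kN}$ hold uniformly on the box, with the $\sigma$ and $g_N(s)$ of $R^0$ on their right sides.

Let $(t^*,s^*)$ be the minimizer in (12) with the largest $s$. It also has the largest $t$. We speak of the *corner case* or the *diagonal case* according to its kind. Let $O$ be the union of the squares of half-width $\epsilon$ around all minimizers. We take $\epsilon$ small compared with the spacing of the events, and such that $(s^*,s^*+3\epsilon]$ contains no event and

$$\tfrac53\sigma(s^*+2\epsilon)>\tfrac32\sigma(s^*),\qquad \phi-\tilde\sigma(t^*+2\epsilon)>\sigma(s^*). \tag{15}$$

In the diagonal case take $J=1$, and choose good points $R$ and $R'=R+h$ with $|h|\ge\eta^2$.

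In the corner case, list the event times, the core values of $r_j,\dot r_j$ at those times, and the entries of all the matrices $M$. These are $D$ bounded real numbers, with $D$ fixed by the type. Take $J=3D+1$, and divide their range into cubes of side $\eta^3$. One cube has a good preimage of volume at least $c\eta^{J+3D}$. That preimage contains points $R$ and $R'=R+h$ with $|h|=\max|h_k|\ge\eta^2$. For these two chains all the listed numbers agree within $\eta^3$.

Finally, we take $Q$ large in terms of $\phi$ and $\tilde\sigma(T)$, and then $l$ large. Each of the finitely many factors $e^{-c\Lambda}$ below, in which $c$ does not depend on $l$, is then at most $\eta^3$. One more condition on $l$ appears in Sec. VI C. Put

$$\mathcal E=\sum_k|h_k|\,x_k(s^*)^{3/2}+\eta^3 .$$

The signal will change at relative order $|h_k|x_k(s^*)$. We first show that the detector and the kernel change only at the smaller order $\mathcal E$.

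### B. Comparison of the tails and cores

**Lemma 8.** *For any two good points differing by $h$, for $t\le t^*+2\epsilon$ and $j\le b$,*

$$|\Delta r_b|\le\mathcal E,\qquad|\Delta K_j|\le\mathcal E\,e^{-p^{|j|}(\tilde\sigma(t)/3-o(1))}. \tag{16}$$

*For $t\le t^*+\epsilon$, $|\Delta d_N|\le\mathcal E\,e^{-\Lambda(\tilde\sigma(t)-o(1))}$.*

*Proof.* Put $\Theta_k(t)=e^{-p^k(\phi-\tilde\sigma(t))}$. By (13), $(Lw^{(k)})_b=\int Gg_k\,ds+O(e^{-p^k\phi})$. By (12), this is at most $\Theta_ke^{o(\Lambda)}$ in absolute value. Let $Z_j=\sup_{i\le j}|w_i^{(k)}|$. We claim that

$$Z_j(t)\le\Theta_k(t)\exp\big[-p^{|j|}(\tilde\sigma(t)-o(1))+o(\Lambda)\big]. \tag{17}$$

For $j=b$ this follows from Gronwall's inequality. For $|j|\le k$ the leading exponential in (17) is nondecreasing in $t$. So the claim follows on all of $[-T,T]$ by induction from

$$Z_j(t)\le Ce^{-p^k\phi}+C\int_{-T}^tK_jZ_{j+1}\,ds .$$

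At $|j|=k$ the bound is independent of $t$. For $|j|>k$, Eqs. (5) and (13) give

$$\sup_{[t,T]}Z_j\le CK_j(t)\sup_{[t,T]}Z_{j+1}+e^{-p^{|j|}\phi}.$$

Since $\tilde\sigma(t)<\phi$ for $t\le t^*+2\epsilon$, this continues the induction at those times.

Now $W'-W=\sum h_kw^{(k)}+O(|h|\eta^{1/2})$. For large $Q$ the remainder is below the sum of $|h_k|$ times the bounds (17), down to the depth $|j|=N_0-l$. Beyond that depth, apply the backward induction directly to $W'-W$, using (5). By (15), $\Theta_k(t)\le x_k(s^*)^3$. Since $|\Delta K_j|\le C|\Delta r_j|r_j^{-1/2}$, we obtain (16).

For $t\le t^*+\epsilon$, the part of the source of $z$ that acts after $t^*+2\epsilon$ contributes at most $e^{-\Lambda(\tilde\sigma(t)+c)}$ to $d_N$. For the remaining part, subtract the two equations. The sources of the difference are $\Delta K_{-N}$ and $\Delta K_j(Lz)_j$, and Lemma 3 with (16) gives the stated bound. ∎

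**Lemma 9.** *For the chosen pair, $|\Delta G|\le C\mathcal E$ on $O$.*

*Proof.* First consider times up to $s^*+2\epsilon$. By Gronwall's inequality the displacements and velocities differ by at most $\sum|h_k|x_k^{3-o(1)}\le\mathcal E$. Each event is a simple zero of some $r_j$ or $\dot r_j$, the same one for both chains. So corresponding events differ by $O(\mathcal E)$. Lemma 5(b) and bounded variation give $\int|\Delta K_j|\,dt\le C\mathcal E$ in the core. For $j\le b$ we have (16).

For $j\ge a$, consider a linearized solution with unit data at a site in $[b,a]$, and use (10). At $j<k$, varying $R_k$ changes $K_j$ by at most $|h_k|x_k^{5/3-o(1)}$. At $j\ge k$ it changes the coefficients by at most $|h_k|x_k^{1-o(1)}$. But the solution is $O(\sup K_{k-1})\le x_k^{2/3-o(1)}$ at the sites $\ge k-1$, with $x_k$ evaluated at $s^*+2\epsilon$. By (15), all the resulting sources are $O(\mathcal E)$.

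Thus these linearized solutions, forward or backward, differ by $O(\mathcal E)$ up to time $s^*+2\epsilon$. This proves the lemma near all diagonal minimizers, and near all minimizers in the diagonal case. In the corner case it also gives $\Delta\psi_\nu=O(\mathcal E)$ at every minimizing corner.

It remains to compare the $\varphi_\mu$ in the corner case. After $t_c$, the closed core contacts of the rear cluster form a finite system driven only by $r_b$. Its initial data agree within $\eta^3$, and $|\Delta r_b|\le\mathcal E$. Measure time from the respective corners. Gronwall's inequality, Lemma 5(b) and (16) then give $\Delta K_j=O(\mathcal E)$ on the whole cluster. So $\Delta\varphi_\mu=O(\mathcal E)$.

The matrices $M$ and the corners agree within $\eta^3$, the adjacent cells are inactive, and $G$ is Lipschitz. The claim now follows from (14). ∎

### C. Proof of the theorem

Integrate Lemma 4(b) along the segment from $R$ to $R'$, using an integrating factor. This gives a constant $\bar\kappa=1+O(\eta)$ with

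$$\bar\kappa\,g_N'-g_N=\sum_kh_k\bar g_{kN}.$$

Each $\bar g_{kN}$ is an average of $g_{kN}$ over the segment, with weight $1+O(\eta)$. It therefore obeys the estimates of Lemma 4(b,c).

Subtract the integral in (8) for $R$ from $\bar\kappa$ times the one for $R'$. Outside $O$ both integrands are at most $e^{-\Lambda(\phi+c)}$. Inside $O$ we use Lemmas 8 and 9.

We may also replace $d_N$ and $G$ by their values $d_N^0$ and $G^0$ at $R^0$. Indeed $|G-G^0|\le C\eta^{1/2}$, because $K$ is Hölder continuous in $r$, and Lemma 8 applies to the pair $(R^0,R)$. The resulting error has relative order $|h|\eta^{1/2}\le\mathcal E$. We obtain, for each of our values of $N$,

$$\Big|\sum_kh_kV_{kN}\Big|\le\mathcal E\,e^{-\Lambda(\phi-o(1))},\qquad V_{kN}=\iint_Od_N^0\,G^0\,\bar g_{kN}\,ds\,dt. \tag{18}$$

We show that for at least one $N$,

$$\Big|\sum_kh_kV_{kN}\Big|\ge\max_k|h_k|\,x_k(s^*)\,e^{-\Lambda(\phi+o(1))}. \tag{19}$$

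This contradicts (18). Indeed $x_k(s^*)$ is exponentially small in $\Lambda$ for fixed $l$, while $\eta^3\le\eta|h|$ and $\eta\le x_k(s^*)^2$ for large $Q$.

Any part of $O$ on which $s$ stays below $s^*$ by a fixed amount is negligible in (19), because $x_k(s)/x_k(s^*)$ is exponentially small there.

*Diagonal case.* Here there is a single $k$. The minimizers off the diagonal are finitely many corners with $s<s^*$, so for small $\epsilon$ they are negligible. On the rest of $O$ we have $G^0\ge0$. Moreover $G^0>0$ on open sets arbitrarily close to $(s^*,s^*)$. Lemma 4(a,b) gives (19).

*Corner case.* The corner $(t^*,s^*)$ is isolated among the minimizers, so only its rectangle matters. Write $\psi_\nu(s)\sim C_\nu(s^*-s)^{\gamma_\nu}$, and put

$$B_{\nu N}=\frac{C_\nu\Gamma(\gamma_\nu+1)}{(\lambda_{s^*}\Lambda)^{\gamma_\nu+1}}\int_{t^*}^{t^*+\epsilon}d_N^0\sum_\mu M_{\mu\nu}\varphi_\mu\,dt,\qquad B_N=\max_\nu|B_{\nu N}| .$$

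By Lemma 7, at least one of the sums over $\mu$ is asymptotic to a nonzero multiple of a power of $t-t^*$. Hence $B_N=e^{-\Lambda(\tilde\sigma(t^*)+o(1))}$.

These numbers do not depend on $l$. Pass to a subsequence of $N_0$ along which $B_{\nu N}/B_N\to\hat B_\nu$ for each fixed $N-N_0$. The function $F(\rho)=\sum_\nu\hat B_\nu\rho^{-\gamma_\nu-1}$ is analytic and not identically zero, since the $\gamma_\nu$ are distinct. It therefore has no zeros in some interval $(5/3,5/3+\delta)$. Our last condition on $l$ is that all $\rho_{kN}$ lie in these intervals. By (9) and (14),

$$|V_{kN}|=B_N\,g_N(s^*)\,x_k(s^*)\,(3\rho_{kN}/5)^{-2N}e^{o(N)}. \tag{20}$$

For $k\ne k'$, the ratio

$$\frac{\rho_{kN}}{\rho_{k'N}}=\frac{5+p^{k-N}}{5+p^{k'-N}}$$

is strictly monotone in $N$. So there is a $c>0$ such that two nonzero terms $|h_kV_{kN}|$ and $|h_{k'}V_{k'N}|$ are within a factor $e^{cN_0}$ of each other for at most one $N$. There are fewer than $J^2$ pairs and $J^2$ values of $N$. For some $N$, therefore, one term exceeds all the others by the factor $e^{cN_0}$. Together with (20), this gives (19).

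The family of Proposition 1 cannot exist, and the theorem follows. ∎

## VII. Conclusions

We have proved that an uncompressed Hertzian chain with independent, continuously distributed radii transports no energy at positive speed. This holds for every disorder strength, for every amplitude, and for displacement and momentum excitations alike. No assumption is made on chaos, thermalization or the pattern of gaps. The almost ballistic regime found numerically in Ref. [9] is thus strictly sub-ballistic, and no solitary pulse can take over at later times.

The proof uses compactness and gives no rate. In particular, it does not establish the value $\beta\approx1.8$. A front amplitude proportional to $n^{-1/2}$ [8,9], with a speed proportional to the fifth root of that amplitude, suggests $\beta=20/11$, but this remains heuristic. Precompressed chains and chains with finitely many bead sizes are not covered, because the argument needs doubly exponential precursors and a continuous variation of the radii.
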